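\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rmk}[teo]{Remark}

\newcommand{\Sp}{\mathrm{Spec}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Kb}{\overline{K}}
\newcommand{\tri}{\mathrm{tri}}
\newcommand{\dlog}{\mathrm{dlog}\,}

\begin{document}
\title{A short proof of the homotopy exact sequence\\ for log algebraic fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textsc{Abstract -} \begin{small}
We give a short algebraic proof of the theorems of Di Proietto and Shiho on the homotopy sequence of a normal crossing log variety over a log point. It rests on one explicit construction, in which the branches of a connection are reglued by the exponentials of its residues.
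\end{small}

\section{Introduction}

A fibration of topological spaces gives a long exact sequence relating the homotopy groups of the fiber, the total space and the base. Grothendieck obtained the last terms of this sequence for the \'etale fundamental groups of a proper separable family \cite[Expos\'e X]{SGA1}. Log \'etale versions are due to Hoshi \cite{Hos09} and Talpo \cite{Tal26}.

The algebraic fundamental group is the Tannaka dual of a category of integrable connections. Its homotopy sequence was established for smooth proper families by Zhang \cite{Zha12} and dos Santos \cite{Dos15}. Lazda \cite{Laz15} treated the relatively unipotent case, and Lazda and P\'al \cite{LP17} the case of overconvergent isocrystals.

Di Proietto and Shiho \cite{DPS18} studied the following logarithmic situation. Let $K$ be a field of characteristic $0$ and $\Sp(K)^{\times}$ the standard log point. Let $f:X^{\times}\to\Sp(K)^{\times}$ be a connected normal crossing log variety with a point $x\in X(K)$. The variety $X$ need not be proper, and its components need not be smooth. Vector bundles with integrable log connection having nilpotent residues define fundamental groups of $X^{\times}/\Sp(K)^{\times}$, of $X^{\times}/\Sp(K)$ and of $\Sp(K)^{\times}/\Sp(K)$, the last of which is $\Ga$. Write $G^{\tri}$ for the maximal geometrically protrigonalizable quotient of an affine group scheme $G$. We give new proofs of the two theorems of \cite{DPS18}; the second is the main result of that paper.

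\begin{teo}[Di Proietto--Shiho]\label{thmA}
There is an exact sequence
$$\pi_1(X^{\times}/\Sp(K)^{\times},x)\to\pi_1(X^{\times}/\Sp(K),x)\to\pi_1(\Sp(K)^{\times}/\Sp(K),\nu)\to1.$$
\end{teo}

\begin{teo}[Di Proietto--Shiho]\label{thmB}
The sequence of theorem \ref{thmA} induces an exact sequence
$$1\to\pi_1(X^{\times}/\Sp(K)^{\times},x)^{\tri}\to\pi_1(X^{\times}/\Sp(K),x)^{\tri}\to\pi_1(\Sp(K)^{\times}/\Sp(K),\nu)\to1.$$
\end{teo}

The only earlier proof known to us is the original one; \cite{CDS19} allows more general bases, but concerns relatively unipotent groups of proper morphisms. The proof in \cite{DPS18} develops normal forms over complete local rings and constructs an auxiliary Tannakian category of $\cO_X[u]$-modules. It lifts connections of rank one by induction over a stratification of $X$, and lifts extensions by a comparison of de Rham cohomologies. It concludes by Galois descent and the structure theory of trigonalizable groups.

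We avoid these steps by writing the lift down. Let $E$ be a connection on $X^{\times}/\Sp(K)^{\times}$, with a decreasing filtration $E^{\bullet}$ whose graded pieces have zero residues. On each local branch $X_i$ of $X$, the bundle $\bigoplus_kE^ku^k$ has a canonical connection over $\Sp(K)$, in which the new direction acts by $\partial/\partial u$. On $X_i\cap X_j$ two of these connections differ by the residue $R_{ij}$ of $E$, so that $\exp(uR_{ij})$ glues them. The result is a connection of finite rank on $X^{\times}/\Sp(K)$ whose restriction surjects onto $E$. Theorem \ref{thmA} follows from the case of rank one, and theorem \ref{thmB} from the general case. We assume no result of \cite{DPS18}. Apart from basic facts on schemes and algebraic groups, we use only Tannaka duality, Chevalley's theorem on stabilizers and Borel's fixed point theorem.

Several ideas come from earlier work. The variable $u$ appears in \cite{DPS18}, following Kim and Hain \cite{KH04}, and $\bigoplus_kE^ku^k$ is a Rees module. The regluing imitates the action of a Dehn twist on a local system; compare the description by residues of the monodromy of a semistable curve in \cite{CI99} and \cite{Gat18}. Lemma \ref{vanishing} is the classical argument with the indicial equation, and lemma \ref{invariants} is the Gauss--Manin argument of \cite[section 3]{DPS18}. The use of objects of rank one to prove exactness goes back to \cite{BHM63}; see also \cite[appendix A]{DE20}.

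Section 2 shows that the categories involved are Tannakian, and section 3 contains the construction. Theorems \ref{thmA} and \ref{thmB} are proved in sections 4 and 5. We end with an example in which the first map of theorem \ref{thmA} is not injective, contrary to the expectation in the introduction of \cite{DPS18}.

\section{The categories of connections}

Sheaves are taken on the \'etale site. We use the definition of a normal crossing log variety \cite[section 11]{Kat96} through the following description. The scheme $X$ is connected and of finite type over $K$, and \'etale locally it has an \'etale morphism to
$$\Sp\bigl(K[t_1,\dots,t_n]/(t_1\cdots t_s)\bigr)\qquad(1\le s\le n)$$
such that the log structure is given by $\mathbb{N}^s\to\cO_X$, $e_i\mapsto t_i$, and $f$ by the diagonal map $\mathbb{N}\to\mathbb{N}^s$. We call this a chart. Near a given point we may assume that $t_1,\dots,t_s$ all vanish at that point, by absorbing the invertible ones into one of the others. In a chart we put $X_i=\{t_i=0\}$ for $i\le s$, and for distinct indices we put $X_{ij}=X_i\cap X_j$ and $X_{ijl}=X_{ij}\cap X_l$. These schemes are smooth over $K$.

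Let $T$ be the dual of $\omega^1_{X^{\times}/\Sp(K)}$. In a chart it has the basis $\theta_1,\dots,\theta_s,\partial_{s+1},\dots,\partial_n$ dual to $\dlog t_1,\dots,\dlog t_s,dt_{s+1},\dots,dt_n$. The canonical generator of $\omega^1_{\Sp(K)^{\times}/\Sp(K)}$ pulls back to a global form $\tau$, equal to $\sum_i\dlog t_i$ in every chart. The dual of $\omega^1_{X^{\times}/\Sp(K)^{\times}}$ is $T_0=\mathrm{Ker}(\tau:T\to\cO_X)$, which is spanned by the $\theta_i-\theta_j$ and the $\partial_l$.

We call a connection on $X^{\times}/\Sp(K)$ \emph{absolute}, and one on $X^{\times}/\Sp(K)^{\times}$ \emph{relative}. An absolute (resp.\ relative) connection on $E$ consists of operators $\nabla(D)$ on $E$, for $D$ in $T$ (resp.\ $T_0$), which are $\cO_X$-linear in $D$ and satisfy the Leibniz rule. It is integrable if and only if the operators attached to the generators listed above commute.

Every section of $T$ preserves the ideal of $X_i$, and $\theta_i$ acts as zero on $\cO_{X_i}$. Hence, for an absolute connection, $\nabla(\theta_i)$ induces a linear endomorphism $R_i$ of $E|_{X_i}$. For a relative connection, $\nabla(\theta_i-\theta_j)$ induces a linear endomorphism $R_{ij}$ of $E|_{X_{ij}}$. These endomorphisms are the \emph{residues}.

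\begin{defi}
Let $\cC=MIC(X^{\times}/\Sp(K)^{\times})^{\mathrm{nr}}$ (resp.\ $\cD=MIC(X^{\times}/\Sp(K))^{\mathrm{nr}}$) be the category of vector bundles on $X$ with an integrable relative (resp.\ absolute) connection whose residues are nilpotent in every chart.
\end{defi}

The definition in \cite{DPS18} asks that, at each geometric point over a closed point, all linear combinations of the residues defined there be nilpotent. This is equivalent, because the residues commute and $X_i$, $X_{ij}$ are reduced and Jacobson. Both categories are stable under tensor products, duals and exterior powers. Restriction from $T$ to $T_0$ defines a functor $r:\cD\to\cC$, since $R_{ij}=R_i-R_j$ on $X_{ij}$.

\begin{lemma}\label{vanishing}
A nonzero horizontal global section $e$ of an object $E$ of $\cC$ vanishes nowhere.
\end{lemma}

\begin{proof}
Let $y$ be a geometric point over a closed point, at which the germ of $e$ is nonzero. We show that $e(y)\ne0$. Take a chart in which $t_1,\dots,t_s$ vanish at $y$, and let $\mathfrak{m}$ be the maximal ideal of the strict localization $\cO_{X,y}$. Then
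$$\mathrm{gr}_{\mathfrak{m}}E_y=\Kb[t_1,\dots,t_s,t'_{s+1},\dots,t'_n]/(t_1\cdots t_s)\otimes_{\Kb}E(y),\qquad t'_l=t_l-t_l(y).$$
By Krull's intersection theorem, $e$ has a nonzero initial form $\bar e$ in this graded module. The operator $\nabla(\partial_l)$ induces $\partial/\partial t'_l$, so $\bar e$ does not involve the $t'_l$. Thus $\bar e=\sum_at^a\otimes v_a$, where $a$ runs over elements of $\mathbb{N}^s$ with at least one zero entry. On $t^a\otimes E(y)$ the operator $\nabla(\theta_i-\theta_j)$ induces $a_i-a_j+R_{ij}(y)$, which is invertible unless $a_i=a_j$. So $v_a\neq0$ forces $a_1=\dots=a_s$, that is, $a=0$. Hence $e(y)\ne0$.

The support of $e$, which is closed, therefore has the same closed points as the open set on which $e$ does not vanish. The two sets coincide, and since $X$ is connected they are equal to $X$.
\end{proof}

\begin{prop}\label{tannakian}
The categories $\cC$ and $\cD$ are neutral Tannakian over $K$, with fiber functor $E\mapsto E(x)$. Their subobjects are subbundles.
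\end{prop}

\begin{proof}
Let $\varphi:E\to E'$ be a morphism in either category, and let $k\geq0$ be maximal with $\wedge^k\varphi\ne0$. By lemma \ref{vanishing}, the horizontal section $\wedge^k\varphi$ of $\mathcal{H}om(\wedge^kE,\wedge^kE')$ vanishes nowhere. So locally some minor of $\varphi$ of size $k$ is invertible, while all minors of size $k+1$ are zero. Hence the kernel, image and cokernel of $\varphi$ are vector bundles whose formation commutes with taking fibers, and they inherit connections with nilpotent residues. Both categories are therefore rigid abelian tensor categories, and $E\mapsto E(x)$ is an exact tensor functor. It is faithful by lemma \ref{vanishing}. In particular the unit object has endomorphism ring $K$.
\end{proof}

By Tannaka duality \cite[theorem 2.11]{DM82}, taking the fiber at $x$ identifies $\cC$ and $\cD$ with the categories of finite dimensional representations of affine group schemes
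$$L=\pi_1(X^{\times}/\Sp(K)^{\times},x),\qquad G=\pi_1(X^{\times}/\Sp(K),x).$$
A connection with nilpotent residue on $\Sp(K)^{\times}/\Sp(K)$ is a finite dimensional vector space $V$ with a nilpotent endomorphism $N$, or equivalently a representation of $\Ga$. So $\pi_1(\Sp(K)^{\times}/\Sp(K),\nu)=\Ga$, where $\nu(V,N)=V$. The pullback $f^*(V,N)\in\cD$ is the bundle $V\otimes_K\cO_X$ with $\nabla v=Nv\otimes\tau$ for $v\in V$; its residues are all equal to $N$. The functors $r$ and $f^*$ induce the homomorphisms
$$L\longrightarrow G\longrightarrow\Ga$$
of theorem \ref{thmA}. Their composite is trivial, because $r(f^*(V,N))$ is a trivial object.

\section{Construction of absolute connections}

In a chart, the Mayer--Vietoris sequence
\begin{equation}\label{MV}
0\to\cO_X\to\bigoplus_i\cO_{X_i}\to\bigoplus_{i<j}\cO_{X_{ij}}\to\bigoplus_{i<j<l}\cO_{X_{ijl}}
\end{equation}
is exact. Indeed, by flatness it suffices to see this for $K[t_1,\dots,t_n]/(t_1\cdots t_s)$. There the sequence is graded by monomials, and the part belonging to a nonzero monomial $t^a$ is the beginning of the augmented cochain complex of the simplex on the nonempty set $\{i\le s\mid a_i=0\}$. The sequence remains exact after tensoring with a vector bundle.

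\begin{prop}\label{lift}
Let $E=E^0\supset E^1\supset\dots\supset E^m=0$ be a filtration in $\cC$ such that every $E^k/E^{k+1}$ has zero residues. Then there are an object $F$ of $\cD$ and a filtration $r(F)=F^0\supset F^1\supset\dots\supset F^m=0$ in $\cC$ with
$$F^k/F^{k+1}\cong E^k\qquad(0\le k<m).$$
In particular $E$ is a quotient of $r(F)$, and $E\cong r(F)$ if $m=1$.
\end{prop}

\begin{proof}
Let $u$ be a variable, and consider the vector bundle
$$W=\bigoplus_{k=0}^{m-1}E^ku^k\subset E[u].$$
It is stable under $\partial_u=\partial/\partial u$, and under the operators $\nabla(D)$, $D\in T_0$, acting on coefficients. In the first two steps we work in an affine chart.

\medskip
\emph{Step 1: definition of $F$.} On $W|_{X_i}$ put
\begin{equation}\label{nablai}
\nabla_i(D)=\nabla\bigl(D-\tau(D)\theta_i\bigr)+\tau(D)\,\partial_u\qquad(D\in T).
\end{equation}
The Leibniz rule holds because $\theta_i$ acts as zero on $\cO_{X_i}$. The operators $\nabla_i(\theta_j)=\nabla(\theta_j-\theta_i)+\partial_u$ and $\nabla_i(\partial_l)=\nabla(\partial_l)$ commute. So $\nabla_i$ is an integrable absolute connection on the $\cO_X$-module $W|_{X_i}$.

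By hypothesis $R_{ij}$ maps $E^k|_{X_{ij}}$ into $E^{k+1}|_{X_{ij}}$. Hence $uR_{ij}$ is a nilpotent endomorphism of $W|_{X_{ij}}$, and
$$g_{ij}=\exp(uR_{ij})$$
is an automorphism of $W|_{X_{ij}}$ with inverse $g_{ji}$. On $X_{ijl}$ the residues commute and $R_{ij}+R_{jl}=R_{il}$, so $g_{ij}g_{jl}=g_{il}$. On $X_{ij}$ the map $g_{ij}$ commutes with $\nabla(T_0)$ by integrability, and we have
$$\partial_u\circ g_{ij}=g_{ij}\circ(\partial_u+R_{ij}),\qquad\nabla_j(D)=\nabla_i(D)+\tau(D)R_{ij}.$$
Therefore $\nabla_i(D)\circ g_{ij}=g_{ij}\circ\nabla_j(D)$, and the $\nabla_i$ define an integrable absolute connection on
$$F=\Bigl\{(w_i)\in\bigoplus_iW|_{X_i}\Bigm|w_i=g_{ij}w_j\text{ on }X_{ij}\text{ for all }i\ne j\Bigr\}.$$

\emph{Step 2: the filtration and the residues.} Let $F^k\subset F$ consist of the tuples with no terms of degree less than $k$ in $u$. As $g_{ij}-1$ raises the degree, the coefficients of $u^k$ in such a tuple agree on the $X_{ij}$. By \eqref{MV} they define a section of $E^k$. This gives a map $F^k\to E^k$ with kernel $F^{k+1}$, and we claim that it is surjective.

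The module $F$ is the kernel of the first map in
$$\bigoplus_iW|_{X_i}\xrightarrow{\ \delta\ }\bigoplus_{i<j}W|_{X_{ij}}\xrightarrow{\ \delta\ }\bigoplus_{i<j<l}W|_{X_{ijl}},$$
where $(\delta w)_{ij}=g_{ij}w_j-w_i$ and $(\delta c)_{ijl}=g_{ij}c_{jl}-c_{il}+c_{ij}$. We have $\delta^2=0$ because $g_{ij}g_{jl}=g_{il}$. On terms of degree $p$, and up to terms of higher degree, $\delta$ is the differential $\delta_0$ of \eqref{MV} tensored with $E^p$. Given a section $e$ of $E^k$, start with $w=(eu^k|_{X_i})_i$. If $\delta w\ne0$, let $cu^p$ be its term of lowest degree. Then $p>k$ and $\delta_0c=0$, so $c=\delta_0b$ for some $b\in\bigoplus_iE^p|_{X_i}$. After replacing $w$ by $w-bu^p$, only terms of degree greater than $p$ remain in $\delta w$. Since $E^m=0$, finitely many such corrections give a section of $F^k$ mapping to $e$. This proves the claim.

Thus $F^k/F^{k+1}\cong E^k$, so $F$ is a vector bundle and the $F^k$ are subbundles. For $D\in T_0$ we have $\nabla_i(D)=\nabla(D)$. Hence the $F^k$ are stable under the relative connection, and the maps $F^k\to E^k$ are horizontal. The projection $F|_{X_i}\to W|_{X_i}$ induces the identity on each graded piece $E^k|_{X_i}$, so it is an isomorphism. It identifies the residue $R_i$ of $F$ with $\nabla_i(\theta_i)=\partial_u$, which is nilpotent.

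\medskip
\emph{Step 3: independence of the chart.} The chart enters the definitions of $\nabla_i$, $g_{ij}$, $F$ and the maps $F^k\to E^k$ only through the unordered family of pairs $(X_i,\theta_i|_{X_i})$. The germs of the $X_i$ through a geometric point are the irreducible components of the strict localization, so they are intrinsic. Moreover, $\theta_i|_{X_i}$ is the only section $D$ of $T|_{X_i}$ which acts as zero on $\cO_{X_i}$ and satisfies $\tau(D)=1$. To see this, write $D=\sum a_j\theta_j+\sum b_l\partial_l$. Applying $D$ to the coordinates gives $b_l=0$, and $a_jt_j=0$ for $j\ne i$. Since $t_j$ is not a zero divisor on $X_i$, we get $a_j=0$ for $j\neq i$, and then $a_i=1$. The local constructions therefore agree canonically on overlaps, and they descend to $X$.
\end{proof}

\section{Exactness of the sequence with four terms}

Let $H$ be the kernel of $G\to\Ga$. It contains the image of $L$.

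\begin{lemma}\label{invariants}
For every object $F$ of $\cD$, the group $H$ acts trivially on $F(x)^L$.
\end{lemma}

\begin{proof}
Let $V=\mathrm{Hom}_{\cC}(\cO_X,r(F))$ be the space of global sections of $F$ killed by $\nabla(T_0)$. Evaluation at $x$ identifies $V$ with $F(x)^L$. For $v\in V$ we have $\nabla v=Nv\otimes\tau$ for a unique global section $Nv$ of $F$. In a chart $Nv=\nabla(\theta_i)v$ for any $i$, so $Nv\in V$ by integrability. For a geometric point $y$ of some $X_i$, the map $V\to F(y)$ is injective by lemma \ref{vanishing}, and it intertwines $N$ with $R_i(y)$. Hence $N$ is nilpotent. We obtain a morphism $f^*(V,N)\to F$ in $\cD$ whose image has fiber $F(x)^L$ at $x$. As $H$ acts trivially on the fiber of $f^*(V,N)$, the lemma follows.
\end{proof}

We recall Chevalley's theorem \cite[theorem 4.27]{Mil17}: every closed subgroup of an affine algebraic group over a field is the stabilizer of a line in some finite dimensional representation.

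\begin{proof}[Proof of theorem \ref{thmA}]
If $N\ne0$, then $f^*(V,N)$ has nonzero residues, so it is not a trivial object. The image of $G\to\Ga$ is thus a nontrivial closed subgroup. In characteristic $0$ it must be $\Ga$, so the map is faithfully flat.

A closed subgroup of $G$ is determined by its images in the algebraic quotients of $G$. So let $G'$ be such a quotient, and let $L'\subset H'$ be the images of $L$ and $H$ in it. We must show that $L'=H'$. By Chevalley's theorem, $L'$ is the stabilizer of a line $\ell$ in a representation $F(x)$ of $G'$, with $F\in\cD$. As a representation of $L$, the line $\ell$ corresponds to an object of $\cC$ of rank one. Its residues are nilpotent, hence zero. Proposition \ref{lift} with $m=1$ gives an object $\Lambda$ of $\cD$ with $\Lambda(x)\cong\ell$ as representations of $L$. Then $L$ acts trivially on the line $\ell\otimes\Lambda(x)^{\vee}$ in $(F\otimes\Lambda^{\vee})(x)$, and by lemma \ref{invariants} so does $H$. Twisting by a character does not change the stable subspaces, so $H$ stabilizes $\ell$. Hence $H'\subset L'$.
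\end{proof}

\section{Injectivity on the trigonalizable quotients}

An affine algebraic group is trigonalizable if each of its representations has a stable complete flag. It is equivalent to ask this for one faithful representation \cite[proposition 16.2]{Mil17}. For an affine group scheme $\Gamma$ over $K$, the quotient $\Gamma^{\tri}$ is the inverse limit of the algebraic quotients of $\Gamma$ which become trigonalizable over $\Kb$. Thus a representation $V$ of $\Gamma$ factors through $\Gamma^{\tri}$ if and only if all composition factors of $V\otimes_K\Kb$ have dimension one. We then say that $V$, or the corresponding connection, is \emph{geometrically trigonalizable}. This property passes to subquotients and extensions.

\begin{lemma}\label{filtration}
If $E\in\cC$ is geometrically trigonalizable, then for some $d\ge1$ the object $E^{\oplus d}$ has a filtration whose graded pieces have zero residues.
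\end{lemma}

\begin{proof}
Choose a finite extension $K'/K$, of degree $d$ say, such that $E(x)\otimes_KK'$ has a complete flag stable under $L_{K'}$. The field $K'$ acts on the object $E\otimes_KK'\cong E^{\oplus d}$ of $\cC$. Viewed over $K$, the members of the flag are stable under $L$ and $K'$, so they define a filtration of this object by $K'$-stable subobjects. Let $Q$ be a graded piece. It is locally free over $\cO_X$, hence also over the finite \'etale algebra $\cO_X\otimes_KK'$. As a bundle on $X_{K'}$ it has rank one at $x$. Since $X$ is connected and has a rational point, $X_{K'}$ is connected, and so $Q$ is a line bundle on it. The residue $R_{ij}$ of $Q$ commutes with $K'$. It is therefore a nilpotent function on the reduced scheme $(X_{ij})_{K'}$, and so it is zero.
\end{proof}

The next lemma uses Borel's theorem \cite[theorem 10.4]{Bor91}: over an algebraically closed field, a connected solvable affine algebraic group acting on a nonempty complete variety has a fixed point.

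\begin{lemma}\label{irreducible}
Every irreducible representation $V$ of $G_{\Kb}$ is irreducible under $L_{\Kb}$. Consequently, if $F\in\cD$ and $r(F)$ is geometrically trigonalizable, then so is $F$.
\end{lemma}

\begin{proof}
Let $L'\subset G'$ be the images of $L_{\Kb}$ and $G_{\Kb}$ in $GL(V)$. By theorem \ref{thmA}, $L'$ is normal in $G'$ and $G'/L'$ is a quotient of $\Ga$. Suppose that $V$ has an $L'$-stable subspace of dimension $d>0$. The $L'$-stable subspaces of dimension $d$ form a nonempty closed subvariety of a Grassmannian, on which $G'/L'$ acts. A fixed point is a $G'$-stable subspace, so $d=\dim V$. For the last assertion, apply this to the composition factors of $F(x)\otimes_K\Kb$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmB}]
Since $\Ga$ is trigonalizable, $G\to\Ga$ factors through $G^{\tri}$. By theorem \ref{thmA}, the map $G^{\tri}\to\Ga$ is faithfully flat, and its kernel, being the image of $H$, is the image of $L^{\tri}$.

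It remains to show that $L^{\tri}\to G^{\tri}$ is a closed immersion. A homomorphism of affine group schemes is a closed immersion if and only if every representation of the source is a subquotient of the restriction of a representation of the target \cite[proposition 2.21(b)]{DM82}. So let $E\in\cC$ be geometrically trigonalizable. Apply proposition \ref{lift} to $E^{\oplus d}$ with the filtration of lemma \ref{filtration}. We get $F\in\cD$ such that $r(F)$ surjects onto $E^{\oplus d}$, hence onto $E$. Moreover $r(F)$ is an iterated extension of subobjects of $E^{\oplus d}$, so it is geometrically trigonalizable. By lemma \ref{irreducible}, $F(x)$ is a representation of $G^{\tri}$, as required.
\end{proof}

\begin{rmk}\label{example}
The map $L\to G$ itself need not be injective. Let $K$ be algebraically closed and $X=\Sp(K[t_1,t_2]/(t_1t_2))$. Let $E\in\cC$ be $\cO_X^{\oplus2}$ with
$$\nabla(\theta_1-\theta_2)=\theta_1-\theta_2+\begin{pmatrix}0&1\\t_1+t_2&0\end{pmatrix}.$$
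Its residue $R_{12}$ is nilpotent and nonzero. On either branch, with coordinate $t$, this operator leaves no line of $K(t)^2$ stable. Indeed, the line through $(0,1)$ is not stable, and the line through $(1,h)$ is stable only if $h^2=t\pm t\,dh/dt$. If $h$ is regular at infinity, only the right side has a pole there. If $h$ has a pole of order $d\geq1$ there, the left side has a pole of order $2d$ and the right side one of order at most $d$. So there is no such $h$, and in particular $E$ is simple.

Suppose that $L\to G$ is a closed immersion. Then $E$ is a subquotient of $r(F)$ for some $F\in\cD$, which we may take to be simple. Lemma \ref{irreducible} gives $E\cong r(F)$. The residue $R_i$ of $F$ is a nilpotent horizontal endomorphism of $E|_{X_i}$. It must be zero, since otherwise its kernel at the generic point would be a stable line. Hence $R_{12}=R_1-R_2=0$, a contradiction.
\end{rmk}

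\end{document}
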